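# A short proof of the Hall–Littlewood analogue of Tokuyama's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Roy and Van Peski expressed the product of a deformed Weyl denominator and a Hall–Littlewood polynomial as a sum over strict Gelfand–Tsetlin patterns, with weights built from tridiagonal determinants. We derive their theorem directly from the definition of the Hall–Littlewood polynomial. The determinant arises from inclusion–exclusion for words in two letters $A,B$ that avoid the adjacent pair $BA$.

## 1. Background and contribution

Tokuyama [9] expressed $\prod_{i<j}(x_i-qx_j)\,s_\lambda(x)$ as a sum over strict Gelfand–Tsetlin patterns. His formula has several other proofs, including one by the Yang–Baxter equation [1]. Gupta, Roy and Van Peski [7] extended it from Schur polynomials to Hall–Littlewood polynomials, with two independent parameters $q$ and $t$.

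The only earlier proof of this extension that I know is the original one. It establishes a one-row recursion by induction on the number $n$ of variables, using both the cases $n-1$ and $n-2$. The inductive step takes five lemmas on single and double sums of rational functions [7, §4], together with a straightening rule [7, §5]. The passage to strict patterns then uses an existence and uniqueness statement that is asserted without proof [7, §6]. (References to [7] follow the arXiv version.)

**What is new.** We give a shorter, self-contained proof of both forms of the theorem, for all $n,\lambda,q,t$. The original proof expands the defining sum over $S_n$ according to which variable comes first. We expand it according to the position of $x_1$. Inclusion–exclusion then produces the whole determinant at once. The recursion follows from a geometric sum and one identity in two variables, with no induction and no case analysis. We also prove the existence and uniqueness statement. No Pieri rule, branching rule, Yang–Baxter equation or result of [7] is assumed.

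**Related ideas.** The vanishing rule (1) below is classical and underlies the Hall–Littlewood straightening law [8, Ch. III, §2]. The inclusion–exclusion is the simplest case of the Goulden–Jackson cluster method [6]. The local identities (6) and (7) have counterparts inside the proofs of Lemmas 4.2, 4.4 and 4.5 of [7]. Symmetrization formulas have been connected to other weighted sums over Gelfand–Tsetlin patterns by Feigin and Makhlin [2], using Brion's theorem, and by Fischer and her coauthors [3, 4, 5], using antisymmetrizers. Everything we need is proved below.

## 2. The theorem

For $x=(x_1,\dots,x_n)$ and any $\nu\in\mathbb Z_{\ge0}^n$, put

$$
\Delta(x;t)=\prod_{i<j}(x_i-tx_j),\qquad
R_\nu(x)=\sum_{\sigma\in S_n}\sigma\!\left(x^\nu\,\frac{\Delta(x;t)}{\Delta(x;1)}\right).
$$

This is the Hall–Littlewood polynomial in the normalization of [7]. It is homogeneous of degree $|\nu|=\sum_i\nu_i$. We write $\rho=(k-1,\dots,1,0)$, with the length $k$ determined by context. *Strict* means strictly decreasing.

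**Weights.** For strict $\alpha\in\mathbb Z_{\ge0}^n$, let

$$
G(\alpha)=\{\mu\in\mathbb Z^{n-1}:\ \alpha_i\ge\mu_i\ge\alpha_{i+1}\text{ for all }i\}.
$$

Put $c=(1-q)(1-t)$, and let $\mathbf 1(\cdot)$ be the indicator of a condition. For $\mu\in G(\alpha)$ define

$$
\begin{aligned}
u_i&=t\,\mathbf 1(\mu_i=\alpha_i-1)-q\,\mathbf 1(\mu_i=\alpha_i),\\
v_i&=\mathbf 1(\mu_i=\alpha_{i+1})-qt\,\mathbf 1(\mu_i=\alpha_{i+1}+1),\\
w_i&=u_i+v_i+c\,\mathbf 1(\alpha_{i+1}<\mu_i<\alpha_i).
\end{aligned}
$$

Write $K(P_i;Q_i)$ for the determinant of the tridiagonal matrix with diagonal $P_1,\dots,P_{n-1}$, subdiagonal $Q_1,\dots,Q_{n-2}$, and all superdiagonal entries equal to $1$. The empty determinant is $1$. Set

$$
M(\alpha;\mu)=K(w_i;\,v_iu_{i+1})\quad\text{for }\mu\in G(\alpha),
$$

and $M(\alpha;\mu)=0$ otherwise. These are the weights of [7], where $u_i$, $v_i$, $w_i$ and $v_iu_{i+1}$ are called $g(p_l(\mu_i))$, $g(p_r(\mu_i))$, $w(\mu_i)$ and $d(\alpha_{i+1})$.

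**Raising operators.** Let $E_i$ subtract $1$ from coordinate $i$ of a vector and add $1$ to coordinate $i+1$. A *raising operator* is a translation $\phi=\prod_iE_i^{k_i}$ with all $k_i\ge0$. Its length is $l(\phi)=\sum_i k_i$. A *move* is an application of $E_i$ to a vector $\gamma$ with $\gamma_i=\gamma_{i+1}+2$. For strict $\beta$, let $\Omega(\beta)$ be the set of raising operators obtained from sequences of moves starting at $\beta$, including the empty sequence.

**Patterns.** Let $SGT(\alpha)$ be the set of strict Gelfand–Tsetlin patterns with top row $\alpha$. These are the sequences $(r_1,\dots,r_n)$ of strict rows with $r_1=\alpha$ and $r_{i+1}\in G(r_i)$. Put $|r_{n+1}|=0$.

**Theorem** (Gupta–Roy–Van Peski). *Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be integers and let $\alpha=\lambda+\rho$. Then*

$$
R_\lambda(x)\prod_{j=2}^n(x_1-qx_j)
=\sum_{\mu\in G(\alpha)}M(\alpha;\mu)\,x_1^{|\alpha|-|\mu|}\,R_{\mu-\rho}(x_2,\dots,x_n),
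\tag{I}
$$

*and*

$$
\Delta(x;q)\,R_\lambda(x)
=\sum_{(r_1,\dots,r_n)\in SGT(\alpha)}\ \prod_{i=1}^{n-1}\Bigg(\sum_{\phi\in\Omega(r_{i+1})}t^{l(\phi)}M\big(r_i;\phi(r_{i+1})\big)\Bigg)\prod_{i=1}^n x_i^{|r_i|-|r_{i+1}|}.
\tag{II}
$$

Identity (I), multiplied by $\Delta(x_2,\dots,x_n;q)$, is the theorem of [7, §4]. Identity (II) is the theorem of [7, §6]. For $n=1$ both read $x_1^{\lambda_1}=x_1^{\lambda_1}$, so assume $n\ge2$.

## 3. Proof of (I)

Put $m=n-1$ and $y=(y_1,\dots,y_m)=(x_2,\dots,x_n)$. Both sides of (I) are homogeneous of degree $|\lambda|+m$, so we may set $x_1=1$.

For a rational function $f(y)$, let

$$
\mathcal Sf=\sum_{\sigma\in S_m}\sigma\!\left(f\,\frac{\Delta(y;t)}{\Delta(y;1)}\right).
$$

Then $\mathcal Sy^\nu=R_\nu(y)$, and $\mathcal S$ commutes with multiplication by symmetric functions. Moreover,

$$
\mathcal S\big((y_{i+1}-ty_i)f\big)=0\qquad\text{if $f$ is symmetric in $y_i,y_{i+1}$.}
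\tag{1}
$$

Indeed, exchanging $y_i$ and $y_{i+1}$ fixes $(y_{i+1}-ty_i)\Delta(y;t)$ and negates $\Delta(y;1)$, so the terms cancel in pairs.

We use the permutation expansion of a tridiagonal determinant, in which only products of disjoint adjacent transpositions contribute. Thus $K(P_i;Q_i)$ is the sum, over all tilings of $\{1,\dots,m\}$ by singletons and dominoes, of the product of the tile weights. A singleton $\{i\}$ has weight $P_i$ and a domino $\{i,i+1\}$ has weight $-Q_i$.

**Step 1: the left side.** Define

$$
\begin{aligned}
a(z)&=(1-qz)\frac{z-t}{z-1}=t-qz-\frac{cz}{1-z},\\
b(z)&=(1-qz)\frac{1-tz}{1-z}=1-qtz+\frac{cz}{1-z},
\end{aligned}
\tag{2}
$$

and put $A_i=y_i^{\lambda_i}a(y_i)$ and $B_i=y_i^{\lambda_{i+1}}b(y_i)$.

The sum defining $R_\lambda(1,y)$ runs over the orderings of its $n$ arguments. The ordering $(y_1,\dots,y_{k-1},1,y_k,\dots,y_m)$ contributes

$$
\frac{\Delta(y;t)}{\Delta(y;1)}\ \prod_{i<k}y_i^{\lambda_i}\frac{y_i-t}{y_i-1}\ \prod_{i\ge k}y_i^{\lambda_{i+1}}\frac{1-ty_i}{1-y_i}.
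$$

Every ordering arises exactly once by choosing $k$ and permuting the $y_i$. Multiplying by the symmetric function $\prod_i(1-qy_i)$, we see that the left side of (I) is $\mathcal S$ applied to

$$
\sum_{k=1}^{n}A_1\cdots A_{k-1}B_k\cdots B_m=K(A_i+B_i;\ B_iA_{i+1}).
\tag{3}
$$

To prove (3), expand its right side over tilings and choose $A_i$ or $B_i$ on each singleton. Each term is a word of length $m$ in $A,B$, with some occurrences of $BA$ marked by dominoes and a factor $-1$ for each mark. Occurrences of $BA$ cannot overlap, so any subset of them can be marked. A word with $p\ge1$ occurrences therefore has total coefficient $(1-1)^p=0$. The remaining words are those of the form $A\cdots AB\cdots B$, and each has coefficient $1$.

**Step 2: the right side.** Write $\nu=\mu-\rho$. As $\mu_i$ runs from $\alpha_{i+1}$ to $\alpha_i$, the exponent $\nu_i$ runs from $\lambda_{i+1}$ to $\lambda_i+1$. Let $U_i,V_i,W_i$ be the sums of $u_iy_i^{\nu_i}$, $v_iy_i^{\nu_i}$, $w_iy_i^{\nu_i}$ over this range.

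Expand $M(\alpha;\mu)$ over tilings. The $\mu_i$ vary independently, and the weight of a tile depends only on the $\mu_i$ with $i$ in that tile. For each tiling, the sum over $\mu$ therefore factors over the tiles. So the right side of (I) is $\mathcal S$ applied to

$$
\sum_{\mu\in G(\alpha)}M(\alpha;\mu)\,y^{\mu-\rho}=K(W_i;\ V_iU_{i+1}).
\tag{4}
$$

From the definitions,

$$
U_i=y_i^{\lambda_i}(t-qy_i),\qquad V_i=y_i^{\lambda_{i+1}}(1-qty_i).
\tag{5}
$$

**Step 3: comparing tiles.** The singleton weights in (3) and (4) are equal, since a geometric sum and (2) give

$$
W_i=U_i+V_i+c\,\frac{y_i^{\lambda_{i+1}+1}-y_i^{\lambda_i+1}}{1-y_i}=A_i+B_i.
\tag{6}
$$

For the dominoes we use the identity

$$
(1-qtz)(t-qz')-b(z)a(z')=(z'-tz)\,\frac{c\,(1-qzz')}{(1-z)(1-z')}.
\tag{7}
$$

To check it, substitute the second expressions in (2) and multiply by $(1-z)(1-z')/c$. The left side becomes

$$
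z'(1-z)(1-qtz)-z(1-z')(t-qz')+czz'.
$$

The coefficient of $zz'$ vanishes, and the remaining terms are $(z'-tz)(1-qzz')$.

Now put $z=y_i$ and $z'=y_{i+1}$ in (7), and multiply by $(y_iy_{i+1})^{\lambda_{i+1}}$. By (5),

$$
V_iU_{i+1}-B_iA_{i+1}=(y_{i+1}-ty_i)\cdot(\text{a symmetric function of }y_i,y_{i+1}).
$$

In a tiling containing the domino $\{i,i+1\}$, no other tile weight involves $y_i$ or $y_{i+1}$. By (1), we may therefore replace $V_iU_{i+1}$ by $B_iA_{i+1}$, one domino at a time, without changing the image of the product under $\mathcal S$. Hence (3) and (4) have the same image under $\mathcal S$. This proves (I). ∎

## 4. Proof of (II)

**Lemma.** *For each $\mu\in G(\alpha)$ there is exactly one pair $(\beta,\phi)$ such that $\beta\in G(\alpha)$ is strict, $\phi\in\Omega(\beta)$ and $\phi(\beta)=\mu$. For this pair, $R_{\mu-\rho}(y)=t^{l(\phi)}R_{\beta-\rho}(y)$.*

*Proof.* If $\mu$ is not strict, then $\mu_i=\alpha_{i+1}=\mu_{i+1}$ for some $i$. Since $\alpha$ is strict, $E_i^{-1}\mu$ lies in $G(\alpha)$, and one move takes it to $\mu$. It is lexicographically larger than $\mu$, and $G(\alpha)$ is finite. Repeating this step therefore ends at a strict $\beta$, which proves existence.

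A move $\gamma\mapsto E_i\gamma$ changes two adjacent entries $(k+1,k)$ of $\gamma-\rho$ into $(k,k+1)$. So $\beta-\rho$ must be the weakly decreasing rearrangement of $\mu-\rho$. This determines $\beta$, and hence the translation $\phi$.

For such a move, $y^{E_i\gamma-\rho}-t\,y^{\gamma-\rho}$ is $y_{i+1}-ty_i$ times a monomial symmetric in $y_i,y_{i+1}$. By (1), each of the $l(\phi)$ moves from $\beta$ to $\mu$ multiplies $R_{\gamma-\rho}(y)$ by $t$. ∎

Multiply (I) by $\Delta(y;q)$ and group its terms using the lemma. Raising operators preserve the sum of the entries, and $M(\alpha;\phi(\beta))=0$ when $\phi(\beta)\notin G(\alpha)$. Therefore

$$
\Delta(x;q)R_{\alpha-\rho}(x)
=\sum_{\substack{\beta\in G(\alpha)\\ \beta\text{ strict}}}
\Bigg(\sum_{\phi\in\Omega(\beta)}t^{l(\phi)}M\big(\alpha;\phi(\beta)\big)\Bigg)
x_1^{|\alpha|-|\beta|}\ \Delta(y;q)R_{\beta-\rho}(y).
$$

The factor $\Delta(y;q)R_{\beta-\rho}(y)$ has the same form as the left side, with one variable fewer. Iterating chooses the strict rows $r_2,\dots,r_n$ in turn and ends with $R_{r_n}(x_n)=x_n^{|r_n|}$. The result is (II). ∎

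**Remark.** At $t=0$ only $\phi=\mathrm{Id}$ contributes, and $v_iu_{i+1}=0$ for strict $\mu$. So $M(\alpha;\mu)=\prod_iw_i$, where $w_i$ is $-q$, $1$ or $1-q$ according as $\mu_i$ equals $\alpha_i$, equals $\alpha_{i+1}$, or lies strictly between them. Thus the argument also proves Tokuyama's formula.
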